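\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Multicast Networks Are Universal over Bounded Alphabets:\\ A Characterization of Their Linear and Non-linear Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solvable multicast network has a linear solution over every large field. We show that below this range multicast is as expressive as the general network-coding problem. For every acyclic network, with arbitrary sources and demands, and every bound $Q$, there is a multicast network that has scalar-linear, vector-linear and non-linear solutions over exactly the same alphabets of size at most $Q$.

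We then determine which patterns of solvability occur. A set of pairs $(q,t)$ lists the field sizes and vector lengths of the linear solutions of some solvable multicast network if and only if it is cofinite and closed under direct sums, field extension and restriction to a subfield. The alphabet sizes of unrestricted solutions can be prescribed at the same time, as any cofinite set that is closed under products and contains the linear sizes.

Finally, we characterize the possible triples of optimal non-linear, vector-linear and scalar-linear alphabet sizes, and attain each of them with a minimal network. In particular, a minimal multicast network can have a binary solution while its smallest linear solution is arbitrarily large.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the multicast problem, one source must deliver the same $h$ messages to each of $N$ terminals \cite{ACLY,LYC}. As far as rate is concerned, the problem is solved. A solution exists exactly when every cut between the source and a terminal has at least $h$ edges, and then there is a linear solution over every field with at least $N$ elements \cite{Jaggi}. Solutions over smaller alphabets are much less well understood.

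Three classes of codes compete there. For a network $\cN$, let $q_s(\cN)$ be the least size of a field that admits a \emph{scalar linear} solution. Let $q_v(\cN)$ be the least value of $q^t$ for which there is a \emph{vector linear} solution with symbols in $\F_q^t$. Let $q_a(\cN)$ be the least alphabet size of an \emph{arbitrary} solution. Then
\[ q_a(\cN)\le q_v(\cN)\le q_s(\cN). \]

The second inequality was shown to be strict for some multicast networks in \cite{SunVector}. Larger gaps were found in \cite{EW} and studied further in \cite{Liu}. In these examples $q_v$ grows together with the gap. Cai, Chrisnata, Etzion, Schwartz and Wachter-Zeh \cite{Cai} considered \emph{minimal} networks, in which no edge can be spared, and found the largest gap for two messages. It is also known that solvability is not monotone in the field size \cite{SunField,SunBase}.

Less is known about the first inequality. There are multicast networks with a binary solution but no binary scalar linear solution \cite{DFZ04}, and with a ternary solution but no scalar linear solution below size five \cite{LL}; see also \cite{Gonen}. The paper \cite{Cai} ends by asking for a full characterization of the gap for linear multicast, for the effect of minimality on it, and for the gap between non-linear and linear solutions.

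Networks with arbitrary demands are known to behave much more wildly. They can encode any system of polynomial equations \cite{DFZ08}, they can be solvable without having any linear solution \cite{DFZ05,CZ}, and their solvability is undecidable \cite{Li}. As noted in \cite{SunBase}, the constructions used for general networks do not apply to multicast. They rely on terminals that must cancel the messages they do not want. A multicast terminal only requires a map to be injective, and generic coefficients over a large field achieve that.

We show that this distinction disappears once the alphabet is bounded. For every network and every $Q$ we construct a multicast network that inherits all of its solutions and has no new solvable alphabet of size at most $Q$, in any of the three classes of codes (Theorem~\ref{th:sim}). A small solution of the multicast network need not contain a solution of the original network. We prove instead that its errors are graded, and that discarding the lower-order terms leaves an exact solution of the same size.

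We use this to determine the possible solvability patterns of multicast networks (Theorem~\ref{th:main}). For linear codes, the only restrictions are that the familiar ways of making new solutions from old ones are respected and that all large fields work. The same holds for arbitrary codes, up to any given alphabet size. It follows that $(q_a,q_v,q_s)$ can be any non-decreasing triple whose last two entries are prime powers, except that $q_s=q_v$ when $q_v$ is prime (Corollary~\ref{cor:triple}). All these triples are attained by minimal networks, which answers the questions of \cite{Cai}. The networks are very large, and their number of messages is not bounded.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:sim} proves the simulation theorem, and Section~\ref{sec:min} makes the simulating network minimal. Section~\ref{sec:gen} builds the problems to be simulated. Section~\ref{sec:gaps} derives the characterization, and Section~\ref{sec:concl} lists open problems.

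\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A \emph{network} is a finite directed acyclic multigraph in which each message is generated at some node, and some nodes demand some of the messages. Messages and edges take values in a finite alphabet $X$. The \emph{inputs} of a node are the messages it generates and its incoming edges, and each edge carries a function of the inputs of its tail. In a \emph{solution}, the inputs of each node determine its demands. A solution is \emph{$(q,t)$-linear} if $X=\F_q^t$ and all edge functions are $\F_q$-linear. It is scalar if $t=1$. The \emph{size} of the pair $(q,t)$ is $q^t$.

In a \emph{multicast} network, a single source $\sigma$ generates all $h$ messages and every terminal demands all of them. A \emph{cut} is the set of edges entering a set of nodes that contains a terminal but not $\sigma$. Following \cite{Cai}, a solvable multicast network is \emph{minimal} if each edge lies in a cut of size $h$.

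It is convenient to keep only the functional dependencies of a network, as in guessing games \cite{Riis}.

\begin{definition}
A \emph{system} $\cD$ consists of a finite set $P$ of \emph{positions}, a non-empty set $M\subseteq P$ of \emph{messages}, and a set of \emph{rules} $S\to i$, where $S\subseteq P$ and $i\in P\setminus S$. The rules $M\to i$, for $i\notin M$, are always included.

A code $C\subseteq X^P$ \emph{obeys} $S\to i$ if any two codewords that agree on $S$ also agree at $i$. A code that obeys all the rules has at most $|X|^{|M|}$ words. It is a \emph{solution over $X$} if it has exactly that many. The solution is \emph{$(q,t)$-linear} if $X=\F_q^t$ and $C$ is an $\F_q$-subspace.
\end{definition}

In a solution the messages take all combinations of values, and each position $i$ is a function $f_i$ of them. Every system has a \emph{trivial} solution with $|X|=1$, which we regard as linear with $t=0$.

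A network is a system. Its positions are its messages and edges, and the rules say that the inputs of a node determine its outgoing edges and its demands. The two notions of solution, and of linear solution, coincide.

The \emph{spectrum} of $\cD$ is the pair $(A(\cD),L(\cD))$, where
\begin{align*}
A(\cD)&=\{n\ge 2 : \cD \text{ has a solution over an alphabet of size } n\},\\
L(\cD)&=\{(q,t) : t\ge 1,\ \cD \text{ has a $(q,t)$-linear solution}\}.
\end{align*}
One spectrum \emph{contains} another if it does so in both components. Two spectra \emph{agree up to $Q$} if they have the same elements of size at most $Q$.

\begin{lemma}\label{lem:rules}
The spectrum $(A,L)$ of any system satisfies the following, for all $j\ge1$.
\begin{enumerate}
\item[(R1)] If $n,n'\in A$, then $nn'\in A$.
\item[(R2)] If $(q,t),(q,t')\in L$, then $(q,t+t')\in L$.
\item[(R3)] If $(q,t)\in L$, then $(q^j,t)\in L$.
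\item[(R4)] If $(q^j,t)\in L$, then $(q,jt)\in L$.
\item[(R5)] If $(q,t)\in L$, then $q^t\in A$.
\end{enumerate}
For a solvable multicast network, $L$ is also cofinite.
\end{lemma}
\begin{IEEEproof}
For (R1) and (R2), take the product of two solutions, position by position. In a linear solution each rule is a linear identity, which survives an extension of scalars. This gives (R3). For (R4) and (R5), forget some or all of the linear structure. A solvable multicast network with $N$ terminals has a scalar linear solution over $\F_{q^t}$ whenever $q^t\ge N$ \cite{Jaggi}, so (R4) gives the last claim.
\end{IEEEproof}

\section{Simulation by a Multicast Network}\label{sec:sim}

Fix a system $\cD$ with $m$ positions and $k$ messages, and an integer $Q\ge2$. Adding unconstrained positions does not change the spectrum, so we assume $m\ge3$ and $m>k$. Put
\[ h=Q^{8m},\qquad T=Q^{4m},\qquad W=[h]. \]
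Let $\Lambda$ be the system with three positions, two of them messages, in which any two positions determine the third. Its solutions are the Latin squares.

A \emph{block} of type $\cD$ or $\Lambda$ is an injective map $\beta$ from the positions of that system to $W$. It \emph{contains} the elements of its image, and its rules are those of its type. Its \emph{redundancy} $r_\beta$ is $m-k$ for type $\cD$ and $1$ for type $\Lambda$. For $x\in X^W$ we write $x_\beta=(x_{\beta(i)})_i$.

\begin{definition}
Let $U\subseteq W$ and let $J$ be a set of blocks. The pair $(U,J)$ is \emph{peelable} if $U$ can be ordered so that for each $u\in U$ there are a block $\beta\in J$ and a rule $S\to i$ of $\beta$ such that $\beta(i)=u$ and all elements of $\beta(S)\cap U$ precede $u$.
\end{definition}

We think of $U$ as a set of erasures, to be repaired one at a time.

\begin{construction}\label{con:M}
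The multicast network $\cM=\cM(\cD,Q)$ has a source $\sigma$ with $h$ messages, and the following nodes.
\begin{itemize}
\item For each $w\in W$, a node $\nu_w$ with one edge from $\sigma$.
\item For each block $\beta$, a node $\gamma_\beta$ with one edge from $\nu_w$ for each $w$ in $\beta$, and a node $\lambda_\beta$ with $r_\beta$ edges from $\gamma_\beta$.
\item For each peelable pair $(U,J)$, a terminal $\tau_{U,J}$ with one edge from $\nu_w$ for each $w\notin U$, and $r_\beta$ edges from $\lambda_\beta$ for each $\beta\in J$.
\end{itemize}
\end{construction}

Solutions of $\cD$ pass to $\cM$ by sending syndromes, as in the reduction from network coding to index coding \cite{EEL}.

\begin{lemma}\label{lem:complete}
The spectrum of $\cM$ contains that of $\cD$.
\end{lemma}
\begin{IEEEproof}
Let $C$ be a solution of $\cD$ over $X$, with functions $f_i$. Make $X$ an abelian group, using vector addition in the linear case. For $y\in X^P$ let
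\[ \Phi(y)=\bigl(y_i-f_i(y_M)\bigr)_{i\notin M}. \]
Every fiber of $\Phi$ is a translate of $C$, and so obeys the rules of $\cD$. For type $\Lambda$ use $\Phi(y)=y_3-y_1-y_2$, which has the same property.

The source sends the message $x_w$ to $\nu_w$, the node $\gamma_\beta$ sends $\Phi(x_\beta)$, and all other nodes forward what they receive. The terminal $\tau_{U,J}$ knows the fiber containing $x_\beta$ for each $\beta\in J$. It therefore recovers the symbols $x_u$, $u\in U$, in the peeling order. If $C$ is linear, then so is this code.
\end{IEEEproof}

For the converse, fix until the end of this section a solution of $\cM$ over an alphabet $X$ of size $n$, where $2\le n\le Q$. The \emph{linear case} is the case in which this solution is $(q,t)$-linear.

Let $x_w$ be the symbol entering $\nu_w$. Since $\tau_{\emptyset,\emptyset}$ decodes, $x=(x_w)_{w\in W}$ is a bijective function of the messages, and we treat $x$ as the message vector. The edges entering $\lambda_\beta$ carry some function $\Phi_\beta(x_\beta)\in X^{r_\beta}$. Let $C_\beta$ be a largest fiber of $\Phi_\beta$, and take the kernel in the linear case. Thus $|C_\beta|\ge n^k$ for type $\cD$, and $|C_\beta|\ge n^2$ for type $\Lambda$.

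\begin{lemma}\label{lem:noconf}
Let $(U,J)$ be peelable. If $x,x'\in X^W$ agree outside $U$, and $x_\beta,x'_\beta\in C_\beta$ for all $\beta\in J$, then $x=x'$. Moreover, $C_\beta$ is a Latin square for every block of type $\Lambda$.
\end{lemma}
\begin{IEEEproof}
The terminal $\tau_{U,J}$ receives the same symbols for $x$ and $x'$, which proves the first claim. For type $\Lambda$, apply it to $U=\{\beta(i)\}$ and $J=\{\beta\}$. We find that $C_\beta$ obeys the rules of $\Lambda$, and it has at least $n^2$ words.
\end{IEEEproof}

The codes of type $\cD$ need not obey their rules. We measure their failure by assigning a level to every pair of symbols. A \emph{profile} is a family $Z=(Z_w)_{w\in W}$ of reflexive relations $Z_w\subseteq X\times X$. The profile in which every relation is equality is denoted by $\Delta$. We write $(w,a,b)\in Z$ when $(a,b)\in Z_w$.

\begin{definition}
Let $Y$ and $Z$ be profiles. A \emph{$(Y,Z)$-witness} for $(w,a,b)$ consists of a block $\beta$, a rule $S\to i$ of $\beta$, and words $c,c'\in C_\beta$ such that
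\begin{enumerate}
\item $(\beta(i),c_i,c'_i)=(w,a,b)$;
\item $(\beta(j),c_j,c'_j)\in Z$ for every position $j$;
\item $(\beta(j),c_j,c'_j)\in Y$ for every $j\in S$.
\end{enumerate}
The triple $(w,a,b)$ is \emph{$(Y,Z)$-supported} if it has $T$ witnesses whose blocks pairwise have only $w$ in common.
\end{definition}

Given $Z$, let $Y^0=\Delta$, and obtain $Y^{s+1}$ from $Y^s$ by adding all $(Y^s,Z)$-supported triples. Let $Z^*=\bigcup_s Y^s$. Then $Z^*\subseteq Z$, and every $(Z^*,Z)$-supported triple belongs to $Z^*$.

Now let $Z^0_w=X\times X$ for all $w$, and let $Z^{\ell+1}=(Z^\ell)^*$. This nested iteration is the one used to solve B\"uchi games. The profiles decrease, so $Z^{d+1}=Z^d$ for some $d$. Symbols $a,b$ are \emph{related at level $\ell$} at $w$ if $(w,a,b)\in Z^\ell$.

The next proof adapts the random selection used in \cite{Akrami} to find rainbow cycles.

\begin{lemma}\label{lem:bottom}
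We have $Z^d=\Delta$.
\end{lemma}
\begin{IEEEproof}
Put $Z=Z^d$, so that $Z=Z^*=\bigcup_sY^s$. Suppose that $(w_0,a_0,b_0)\in Z$ with $a_0\ne b_0$. For each triple in $Z\setminus\Delta$, call the least $s$ for which it lies in $Y^s$ its \emph{stage}. Fix $T$ of its $(Y^{s-1},Z)$-witnesses whose blocks are as in the definition of support.

Set $(x_{w_0},x'_{w_0})=(a_0,b_0)$. For $w\neq w_0$, choose $(x_w,x'_w)$ uniformly from $Z_w$, independently for different $w$. A witness is \emph{realized} if $x_\beta=c$ and $x'_\beta=c'$.

Fix $w$ and condition on $(x_w,x'_w)=(a,b)$, where $a\ne b$. At least $T-1$ of the fixed witnesses for $(w,a,b)$ involve only random coordinates apart from $w$. They are realized independently, and by condition 2 each is realized with probability at least $Q^{-2m}$. The probability that none is realized is at most
\[ \exp\bigl(-(T-1)Q^{-2m}\bigr)\le\exp(1-Q^{2m})<Q^{-8m}=1/h . \]
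Here we used $u-1>4\ln u$ for $u=Q^{2m}\ge64$.

By the union bound, there is an outcome in which every element of $U=\{w:x_w\ne x'_w\}$ has a realized witness among those fixed. Let $J$ be the set of blocks of these witnesses, and order $U$ by the stage of $(w,x_w,x'_w)$. By condition 3, every element of $\beta(S)$ in the witness for $w$ either lies outside $U$ or has a smaller stage than $w$. Hence $(U,J)$ is peelable. Lemma~\ref{lem:noconf} gives $x=x'$, which contradicts $a_0\ne b_0$.
\end{IEEEproof}

We next find a place where each rule holds up to an error of lower order.

\begin{lemma}\label{lem:free}
There is a set $W'\subseteq W$ of size $m$ with the following property. Let $\beta$ be a block with image in $W'$, let $S\to i$ be one of its rules, and let $0\le\ell<d$. If $c,c'\in C_\beta$ are related at level $\ell$ in all positions and at level $\ell+1$ in the positions of $S$, then they are related at level $\ell+1$ in position $i$.
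\end{lemma}
\begin{IEEEproof}
Let $a\ne b$. By Lemma~\ref{lem:bottom}, there is a unique $\ell$ with $(w,a,b)\in Z^\ell\setminus Z^{\ell+1}$. The triple is not $(Z^{\ell+1},Z^\ell)$-supported. So a maximal family of its $(Z^{\ell+1},Z^\ell)$-witnesses whose blocks pairwise share only $w$ has fewer than $T$ members. These blocks contain at most $mT$ elements other than $w$. By maximality, the block of every such witness contains one of those elements.

Let $H(w)\subseteq W\setminus\{w\}$ be the union of these sets of elements over all $a\neq b$. Then $|H(w)|\le Q^2mT$. The graph on $W$ that joins each $w$ to $H(w)$ has average degree at most $2Q^2mT$. By Tur\'an's theorem it has an independent set of size at least
\[ \frac{h}{2Q^2mT+1}\ge\frac{Q^{4m-2}}{3m}\ge m. \]
Let $W'$ be an independent set of size $m$.

If the stated property failed, then with $w=\beta(i)$ we would have a $(Z^{\ell+1},Z^\ell)$-witness for the triple $(w,c_i,c'_i)\in Z^\ell\setminus Z^{\ell+1}$. Its block lies in $W'$ and so avoids $H(w)$, a contradiction.
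\end{IEEEproof}

The blocks of type $\Lambda$ now make the levels regular, by the classical argument for congruences of quasigroups.

\begin{lemma}\label{lem:equiv}
For each $\ell\le d$, the relations $Z^\ell_w$, $w\in W'$, are equivalence relations, and all their classes have a common size $n_\ell$. In the linear case, the classes of $Z^\ell_w$ are the cosets of an $\F_q$-subspace $V^\ell_w$.
\end{lemma}
\begin{IEEEproof}
Take distinct $u,v,w\in W'$, and let $C$ be the Latin square of the block $(u,v,w)$ of type $\Lambda$. We first claim:
\begin{quote}
$(\dagger)$ Two words of $C$ that are related at level $\ell$ in two positions are related at level $\ell$ in the third.
\end{quote}
This is trivial for $\ell=0$. If two words are related at level $\ell+1$ in two positions, then by induction they are related at level $\ell$ in all three, and Lemma~\ref{lem:free} applies.

The construction of the profiles is invariant under exchanging $c$ and $c'$, so the relations are symmetric. For transitivity, let $(a,b),(b,e)\in Z^\ell_u$. Since $C$ is a Latin square, it contains words of the form
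\[ (a,p,r),\qquad (b,p',r),\qquad (e,p',r'). \]
By $(\dagger)$, the first two words give $(p,p')\in Z^\ell_v$, and the last two give $(r,r')\in Z^\ell_w$. The first and last then give $(a,e)\in Z^\ell_u$.

Given any $a,p\in X$, choose $r$ with $(a,p,r)\in C$. The words with third symbol $r$ define a permutation of $X$. By $(\dagger)$, it maps the $Z^\ell_u$-class of $a$ onto the $Z^\ell_v$-class of $p$. So all classes have the same size.

In the linear case, multiplication by a non-zero scalar preserves every $C_\beta$, and hence every profile in the construction. Let $(a,b)\in Z^\ell_u$ and $g\in X$. Take $(a,p,r)$ and $(b,p',r)$ as above, and add to both a word $(g,0,g')\in C$. The results are related at level $\ell$ in the last two positions, so $(a+g,b+g)\in Z^\ell_u$. An equivalence relation that is invariant under translations and non-zero scalars is congruence modulo a subspace.
\end{IEEEproof}

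\begin{theorem}\label{th:sim}
For every system $\cD$, and in particular for every network, and for every $Q\ge 2$, the spectrum of the multicast network $\cM(\cD,Q)$ contains that of $\cD$ and agrees with it up to $Q$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:complete}, it remains to turn our fixed solution of $\cM$ into a solution of $\cD$ of size $n$, which is $(q,t)$-linear in the linear case.

Let $\beta$ be a block of type $\cD$ with image $W'$, and put $C=C_\beta$. Let $b_\ell=n_\ell/n_{\ell+1}$ for $0\le \ell<d$. Since $n_0=n$ and $n_d=1$, we have $\prod_\ell b_\ell=n$. Partition $C$ into \emph{$\ell$-cells}, where two words share a cell if they are related at level $\ell$ in every position. The only $0$-cell is $C$, and the $d$-cells are single words.

Let $K$ be an $\ell$-cell. In each position, the symbols of its words lie in one class of level $\ell$, and this class is a union of $b_\ell$ classes of level $\ell+1$. Number these smaller classes, and replace each symbol by the number of its class. This gives a code $\overline K\subseteq[b_\ell]^P$ whose words correspond to the $(\ell+1)$-cells inside $K$. By Lemma~\ref{lem:free}, $\overline K$ obeys all the rules of $\cD$. In particular $|\overline K|\le b_\ell^k$. Therefore
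\[ n^k\le|C|\le\prod_{\ell<d}\ \max_{\ell\text{-cells }K}|\overline K|\le\prod_{\ell<d}b_\ell^k=n^k . \]
Equality holds throughout, so for each $\ell$ some $\overline K$ is a solution of $\cD$ of size $b_\ell$. The product of these solutions has size $n$.

In the linear case, the $\ell$-cells are the cosets of a subspace of $C$, so for each $\ell$ all the codes $\overline K$ have the same size. For the cell containing $0$, the code $\overline K$ is a subspace of $\prod_i V^\ell_{\beta(i)}/V^{\ell+1}_{\beta(i)}$. The direct sum of these solutions is $(q,t)$-linear.
\end{IEEEproof}

\section{Minimal Networks}\label{sec:min}

The terminals of $\cM$ may have more than $h$ incoming edges. To obtain a minimal network we perform their decoding inside the network. We mask the intermediate values so that the inputs of every node are jointly uniform. The masking follows the register programs of Ben-Or and Cleve \cite{BC}.

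\begin{construction}\label{con:min}
Let $s$ be the largest in-degree of a terminal of $\cM=\cM(\cD,Q)$. The network $\cM'$ has $h'=2h+sQ$ messages, and is obtained from $\cM$ in three steps.
\begin{enumerate}
\item Add nodes $\zeta_1,\dots,\zeta_h$ and $\rho_{j,c}$, for $j\in[s]$ and $c\in[Q]$, each with one edge from $\sigma$. Add a terminal $\tau_0$ with one edge from each of these nodes and from each $\nu_w$.
\item Replace each terminal $\tau$ of $\cM$, with incoming edges $e_1,\dots,e_p$, by the following nodes.
\begin{itemize}
\item For $j\in[p]$, a node $\alpha_j$ that receives $e_j$ and one edge from each of $\rho_{j,1},\dots,\rho_{j,Q}$.
\item For $I\subseteq[p]$, a node $\pi_I$. It receives $Q$ edges from $\alpha_j$ for each $j\in I$, and one edge from each $\rho_{j,c}$ with $j\in[p]\setminus I$. The nodes $\pi_I$ are arranged in a path. The first also receives one edge from each of $\zeta_1,\dots,\zeta_h$, and each later one receives $h$ edges from its predecessor.
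\item A terminal $\tau'$ that receives $h$ edges from the last $\pi_I$, and one edge from every node $\zeta_i$ and every node $\rho_{j,c}$.
\end{itemize}
\item For each node $\nu$ that is neither the source nor a terminal, let $p_\nu\le h'$ be its in-degree. Add a terminal $\tau_\nu$ with $p_\nu$ edges from $\nu$ and $h'-p_\nu$ edges from $\sigma$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{th:min}
The spectra of $\cM'$ and $\cD$ agree up to $Q$, and $L(\cD)\subseteq L(\cM')$. If $\cD$ has a non-trivial solution of size at most $Q$, then $\cM'$ is minimal.
\end{theorem}
\begin{IEEEproof}
Consider any solution of $\cM'$. Because of $\tau_0$, we may treat the symbols entering the nodes $\nu_w$, $\zeta_i$ and $\rho_{j,c}$ as the messages. Fix the last two kinds, to zero in the linear case. Then everything received by $\tau'$ is a function of the symbols on $e_1,\dots,e_p$, so these symbols determine $x$. This is a solution of $\cM$ over the same alphabet, and it is linear if the given one is. By Theorem~\ref{th:sim}, every element of size at most $Q$ in the spectrum of $\cM'$ is in the spectrum of $\cD$.

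Conversely, let $\cD$ have a solution over $X=\Z_n$, where $n\le Q$, and use the code of Lemma~\ref{lem:complete} in $\cM$. Denote the new messages by $z\in X^h$, sent to the nodes $\zeta_i$, and $r_j\in X^Q$, sent to the nodes $\rho_{j,c}$. Let $a_j$ be the symbol on $e_j$, and let $x=g(a_1,\dots,a_p)$ be the decoder of $\tau$.

Assign distinct standard basis vectors $\delta(a)\in\Z_n^Q$ to the symbols $a\in X$. There is a $\Z_n$-multilinear map $G$ with $G(\delta(a_1),\dots,\delta(a_p))=g(a_1,\dots,a_p)$. The node $\alpha_j$ sends $u_j=\delta(a_j)+r_j$. By multilinearity,
\[ x=\sum_{I\subseteq[p]}G(v^I_1,\dots,v^I_p),\qquad
v^I_j=\begin{cases}u_j,& j\in I,\\ -r_j,& j\notin I.\end{cases} \]
The node $\pi_I$ adds its term to a running sum that starts at $z$. Thus $\tau'$ receives $z+x$, $z$ and all the $r_j$, and it decodes.

For a linear solution of $\cD$ of any size, write $g=\sum_jG_ja_j$ and let $u_j=(a_j,0,\dots,0)+r_j$. The node $\pi_{[p]}$ adds $\sum_jG_ju_{j,1}$ to the running sum, the node $\pi_\emptyset$ subtracts $\sum_jG_jr_{j,1}$, and the other nodes $\pi_I$ forward it.

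In both codes, uniform messages make the inputs of each node $\nu$ of step 3 jointly uniform. This is clear for nodes of in-degree one and for $\gamma_\beta$ and $\lambda_\beta$. It holds for $\alpha_j$ because $a_j$ is a single message or syndrome symbol, and is independent of $r_j$. For $\pi_I$, the vectors $v^I_j$ are jointly uniform given $x$, and the running sum is uniform given $x$ and all the $r_j$.

So $\nu$ can forward its inputs to $\tau_\nu$, while $\sigma$ sends the index of the message vector among the $|X|^{h'-p_\nu}$ vectors that produce these inputs. In the linear case $\sigma$ sends a complementary linear map instead. All terminals now decode.

Finally, the edges entering any terminal form a cut of size $h'$, and so do the edges entering any set $\{\nu,\tau_\nu\}$. Every edge lies in one of these cuts. Hence $\cM'$ is minimal whenever it is solvable.
\end{IEEEproof}

\section{Systems with a Prescribed Spectrum}\label{sec:gen}

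We can now work with arbitrary systems. The \emph{disjoint union} of two systems keeps the messages and rules of both, and its spectrum is the intersection of their spectra. We also need an operation that offers a choice between systems.

\begin{construction}\label{con:prod}
Let $\cD_1,\dots,\cD_s$ be systems with disjoint sets of positions $P_j$ and messages $M_j$. Their \emph{product} keeps all their positions and rules. For each $j$ and each $\mu\in M_j$ it has a new message $\hat\mu$ and positions $\mu^1,\dots,\mu^s$, where $\mu^j$ is $\mu$ itself and the others are new. The $\hat\mu$ are the only messages of the product. We add the rules
\[ \{\hat\mu\}\to\mu^l\quad(l\in[s]),\qquad\{\mu^1,\dots,\mu^s\}\to\hat\mu . \]

For $\mu\in M_j$, the position $\mu^l$ has \emph{group} $j$ and \emph{sort} $l$. Every position in $P_j$ has group $j$ and sort $j$. A \emph{transversal} is a set of $s$ positions with distinct groups and distinct sorts. For each transversal we add a new position $\kappa$, and rules $\{\kappa\}\to i$ for all $i$ in the transversal.
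\end{construction}

\begin{lemma}\label{lem:prod}
The product has a solution of size $n$ if and only if $n=n_1\cdots n_s$, where $\cD_j$ has a possibly trivial solution of size $n_j$. It has a $(q,t)$-linear solution if and only if $t=t_1+\dots+t_s$, where $t_j\ge 0$ and $\cD_j$ has a $(q,t_j)$-linear solution.

Moreover, given positive integers $u_j,v_j$, there is a system that has a solution of size $n$ if and only if such a factorization exists with $n_j^{u_j}\le n^{v_j}$ for all $j$.
\end{lemma}
\begin{IEEEproof}
Given solutions over $X_1,\dots,X_s$, let $X=X_1\times\dots\times X_s$. Let $\mu^l$ be the $l$th component of $\hat\mu$, and fill $P_j$ using the solution of $\cD_j$. A position of sort $l$ then takes values in $X_l$, embedded in $X$. So the values of a transversal fit into the single symbol $\kappa$. This construction preserves linearity.

Conversely, take a solution of size $n$, and let $\|i\|$ be the number of values taken by position $i$. Different groups depend on disjoint sets of messages, so the positions of a transversal take all combinations of their values. Hence the product of $\|i\|$ over a transversal is at most $n$. Also $\prod_l\|\mu^l\|\ge n$ for every $\mu$.

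Choose $\mu_j\in M_j$ for each $j$. In the $s\times s$ matrix $(\|\mu_j^l\|)$, each row has product at least $n$, and each of the $s$ cyclic diagonals has product at most $n$. So all these products equal $n$. In particular, $\prod_j\|\mu_j\|=n$ for every choice of the $\mu_j$. It follows that $\|\mu\|$ has a constant value $n_j$ on $M_j$. Replacing $\mu_j$ by $i\in P_j$ in the main diagonal gives $\|i\|\le n_j$.

The positions of $M_j$ depend on distinct messages, so they take all $n_j^{|M_j|}$ combinations of values. Thus the restriction to $P_j$ is, after relabeling, a solution of $\cD_j$ of size $n_j$. In the linear case the value sets are subspaces, and the relabeling can be linear.

For the last claim, first add free messages to $\cD_j$ so that $|M_j|\ge u_j$. This does not change its spectrum. Then add to the product $v_j$ positions that must jointly determine $u_j$ of the positions in $M_j$. These can be filled exactly when $n_j^{u_j}\le n^{v_j}$.
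\end{IEEEproof}

Our first kind of factor generates one linear solution. It uses von Staudt's coordinatization. Similar configurations force abelian groups in \cite{DFZ06,CZ} and their endomorphisms in \cite{Li}. We include a proof.

\begin{lemma}\label{lem:module}
For each pair $(q,t)$ there is a system $\cE_{q,t}$ such that:
\begin{enumerate}
\item $(q,t)\in L(\cE_{q,t})$;
\item every element of $A(\cE_{q,t})$ is a power of $q^t$;
\item every element of $L(\cE_{q,t})$ can be derived from $(q,t)$ by (R2)--(R4).
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $R$ be the ring of $t\times t$ matrices over $\F_q$. The positions are the formal expressions $\mathsf y$, $\mathsf z$, $\mathsf y+\mathsf z$, and $\mathsf x+a\mathsf y+b\mathsf z$ for $a,b\in R$. The messages are $\mathsf x,\mathsf y,\mathsf z$. There is a rule $S\to i$ whenever $i\notin S$ is a left $R$-linear combination of the expressions in $S$. Evaluating the expressions on $\F_q^t$ proves 1.

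We show that the alphabet $X$ of any solution is an $R$-module. A \emph{point} is a value $(x,y,z)$ of the messages. Let $F_{a,b}(x,y,z)$ be the value of the position $\mathsf x+a\mathsf y+b\mathsf z$. Then $F_{a,0}$ depends only on $(x,y)$, and $F_{0,b}$ only on $(x,z)$.

Fix $0\in X$. By the rules, $x\mapsto F_{a,b}(x,0,0)$ is a bijection, and we relabel that position to make it the identity. Likewise, we relabel $\mathsf y$ and $\mathsf z$ so that $F_{1,0}(0,y)=y$ and $F_{0,1}(0,z)=z$.

Let $x'=F_{a,0}(x,y)$ and $x''=F_{0,b}(x',z)$. The points $(x,y,z)$ and $(x',0,z)$ agree at $\mathsf x+a\mathsf y$ and at $\mathsf z$. The points $(x',0,z)$ and $(x'',0,0)$ agree at $\mathsf x+b\mathsf z$ and at $\mathsf y$. So all three points agree at $\mathsf x+a\mathsf y+b\mathsf z$. Together with the symmetric argument, this gives
\begin{equation}\label{eq:comm}
F_{a,b}(x,y,z)=F_{0,b}(F_{a,0}(x,y),z)=F_{a,0}(F_{0,b}(x,z),y).
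\end{equation}

Put $x\circ y=F_{1,0}(x,y)$, and take $a=b=1$ in \eqref{eq:comm}. Setting $x=0$ gives $F_{0,1}(y,z)=z\circ y$, and then \eqref{eq:comm} says $z\circ(x\circ y)=(z\circ x)\circ y$. The element $0$ is neutral, and $x\circ y$ and $y$ determine $x$. So $(X,\circ)$ is a group, and $F_{1,1}=z\circ x\circ y$.

The points $(0,g,0)$ and $(0,0,g)$ agree at $\mathsf x$ and $\mathsf x+\mathsf y+\mathsf z$, hence at $\mathsf y+\mathsf z$. That position does not depend on $x$. So $(x,g,0)$ and $(x,0,g)$ agree at $\mathsf x$ and $\mathsf y+\mathsf z$, hence at $\mathsf x+\mathsf y+\mathsf z$. Thus $x\circ g=g\circ x$, and we write the group additively. The same reasoning shows that $(x,y,-y)$ and $(0,0,0)$ agree at $\mathsf y+\mathsf z$.

Let $\phi_a(y)=F_{a,0}(0,y)$ and $\psi_b(z)=F_{0,b}(0,z)$. Taking $x=0$ in \eqref{eq:comm}, once with $b=1$ and once with $a=1$, gives $F_{a,0}(x,y)=x+\phi_a(y)$ and $F_{0,b}(x,z)=x+\psi_b(z)$. So
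\[ F_{a,b}(x,y,z)=x+\phi_a(y)+\psi_b(z), \]
where $\phi_a(0)=\psi_b(0)=0$ and $\phi_1=\psi_1$ is the identity.

The points $(0,y,z)$ and $(0,y+\psi_b(z),0)$ agree at $\mathsf x$ and $\mathsf x+\mathsf y+b\mathsf z$, hence at $\mathsf x+a\mathsf y+ab\mathsf z$. That is,
\[ \phi_a(y)+\psi_{ab}(z)=\phi_a(y+\psi_b(z)). \]
Taking $b=1$ shows that $\psi_a=\phi_a$ and that this map is additive. Taking $y=0$ then gives $\phi_{ab}=\phi_a\phi_b$. Finally, $(\phi_b(y)-\phi_a(y),y,-y)$ and $(0,0,0)$ agree at $\mathsf y+\mathsf z$ and $\mathsf x+a\mathsf y+b\mathsf z$, hence at $\mathsf x+(a-b)\mathsf y$. So $\phi_{a-b}=\phi_a-\phi_b$.

Thus $X$ is an $R$-module. It is therefore a direct sum of copies of $\F_q^t$, which proves 2.

Suppose the solution is $(q',t')$-linear, and take $0$ to be the zero vector. All the relabelings are linear, $\circ$ is vector addition, and the maps $\phi_a$ are $\F_{q'}$-linear. So $q$ and $q'$ are powers of one prime $p$, and $X$ is a module over $\F_{q'}\otimes_{\F_p}R$. This ring is a product of rings of $t\times t$ matrices over the smallest field $\F_{q''}$ that contains $\F_q$ and $\F_{q'}$. Writing $q''=(q')^j$, we see that $t'$ is a multiple of $jt$. From $(q,t)$ we derive $(q'',t)$ by (R3), then $(q',jt)$ by (R4), and then $(q',t')$ by (R2).
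\end{IEEEproof}

Our second kind of factor generates one alphabet size and no linear solution. We recall a result on general networks.

\begin{theorem}[\cite{DFZ05}]\label{th:DFZ}
There is a network that has a solution of size $4$ and linear capacity at most $10/11$ over every finite field. That is, if a linear code with message length $k$ and edge length $k'$ meets all its demands, then $k/k'\le10/11$.
\end{theorem}

\begin{lemma}\label{lem:U}
There is a network $\cU$ that is solvable over every alphabet and has $L(\cU)=\emptyset$.
\end{lemma}
\begin{IEEEproof}
In the network of Theorem~\ref{th:DFZ}, replace each message by $21$ messages and each edge by $23$ parallel edges. Since $21/23>10/11$, there is no linear solution. For any $n\ge2$ there is a $j$ with $n^{21}\le4^j\le n^{23}$. Embed each group of $21$ messages in an alphabet of size $4^j$, and run a solution of the original network of that size. Each of its edge symbols fits on $23$ edges.
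\end{IEEEproof}

\begin{lemma}\label{lem:F}
For all $b,Q\ge2$ there is a system $\cF_b$ such that $b\in A(\cF_b)$, every element of $A(\cF_b)$ up to $Q$ is a power of $b$, and $L(\cF_b)=\emptyset$.
\end{lemma}
\begin{IEEEproof}
Let $b=\prod_jp_j^{a_j}$ be the prime factorization, and put $\theta_j=\log p_j^{a_j}/\log b$. Thus $\sum_j\theta_j=1$. There are only finitely many numbers $\log n'/\log n$ with $1\le n'\le n\le Q$ and $n\ge2$. Choose a rational $v_j/u_j>\theta_j$ such that none of them lies in $(\theta_j,v_j/u_j]$.

Apply the last part of Lemma~\ref{lem:prod} to the systems $\cE_{p_j,a_j}$. The resulting system has a solution of size $b$. If it has a solution of size $n$, where $2\le n\le Q$, then $n=\prod_jn_j$ with $n_j=(p_j^{a_j})^{k_j}$ and $\log n_j/\log n\le\theta_j$. Both sides of these inequalities sum to $1$, so all are equalities. Hence every $k_j$ equals $\log n/\log b$, and $n$ is a power of $b$. Let $\cF_b$ be the disjoint union of this system with $\cU$.
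\end{IEEEproof}

\section{The Spectra and Gaps of Multicast Networks}\label{sec:gaps}

To cover all large alphabets at once, we use the combination network $\cN_{2,r,2}$. It has two messages, $r$ middle nodes with one edge each from the source, and a terminal for each pair of middle nodes. Its solutions of size $n$ are equivalent to sets of $r-2$ mutually orthogonal Latin squares of order $n$. Such a set does not exist for $2\le n\le r-2$. For each fixed $r$, it exists for all sufficiently large $n$, by the theorem of Chowla, Erd\H{o}s and Straus \cite{CES}. If $q^t\ge r-1$, then $r$ points of the projective line over $\F_{q^t}$ give a $(q,t)$-linear solution.

\begin{theorem}\label{th:main}
Let $A$ be a cofinite set of integers $n\ge2$, and let $L$ be a cofinite set of pairs $(q,t)$, with $q$ a prime power and $t\ge1$. There is a multicast network with spectrum $(A,L)$ if and only if (R1)--(R5) hold.

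In that case, for every $Q$ there is also a minimal multicast network $\cN$ with $L(\cN)=L$ and $A(\cN)\cap[Q]=A\cap[Q]$.
\end{theorem}
\begin{IEEEproof}
Necessity is Lemma~\ref{lem:rules}. For sufficiency, enlarge $Q$ so that $A$ has an element at most $Q$, and so that $A$ and $L$ contain everything of size greater than $Q$. Choose $Q'$ such that $\cN_{2,Q+2,2}$ has solutions of all sizes greater than $Q'$. Let $\cD$ be the product of the following systems:
\begin{itemize}
\item the network $\cN_{2,Q+2,2}$;
\item $\cE_{q,t}$ for each $(q,t)\in L$ with $q^t\le Q$;
\item $\cF_b$, constructed with the bound $Q$, for each $b\in A$ with $b\le Q'$.
\end{itemize}
Each element of $A$ or $L$ is in the spectrum of one factor. Using trivial solutions for the other factors, we see that the spectrum of $\cD$ contains $(A,L)$.

Let $n\in A(\cD)$ with $n\le Q$. By Lemma~\ref{lem:prod}, $n$ is a product of sizes of solutions of the factors, each at most $Q$. The first factor contributes $1$. By Lemmas~\ref{lem:module} and~\ref{lem:F} and by (R5), every other factor contributes a power of an element of $A$. So $n\in A$ by (R1).

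Let $(q',t')\in L(\cD)$ have size at most $Q$. Then $t'$ is a sum of lengths $t_j$ of $(q',t_j)$-linear solutions of the factors. Only the factors $\cE_{q,t}$ can have $t_j\geq 1$, and for those $(q',t_j)\in L$ by Lemma~\ref{lem:module}. So $(q',t')\in L$ by (R2).

Thus $\cD$ has spectrum $(A,L)$. By Theorem~\ref{th:sim}, the spectrum of $\cM(\cD,Q)$ contains $(A,L)$ and has no further elements up to $Q$. Above $Q$ there is nothing left to add, so it equals $(A,L)$. Theorem~\ref{th:min} gives the minimal network in the same way.
\end{IEEEproof}

Adding all elements of size greater than $Q$ to a pair $(A,L)$ preserves (R1)--(R5). So these rules describe exactly the possible spectra up to any bound, with no assumption of cofiniteness. For linear codes no bound is needed.

\begin{corollary}\label{cor:lin}
A set of pairs equals $L(\cN)$ for some solvable multicast network $\cN$ if and only if it is cofinite and satisfies (R2)--(R4). A set $B$ of prime powers is the set of field sizes of the scalar linear solutions of some solvable multicast network if and only if it is cofinite and closed under taking powers. In both statements the network may be taken to be minimal.
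\end{corollary}
\begin{IEEEproof}
Necessity is Lemma~\ref{lem:rules}. For sufficiency, apply Theorem~\ref{th:main} with $A=\{2,3,\dots\}$. For the second statement, take $L=\{(q,1):q\in B\}\cup\{(q,t):t\ge2\}$.
\end{IEEEproof}

In particular, a linear solution over $\F_2$ does not imply one over every field. The contrary is asserted in \cite{Ambadi}, so we give a small example that can be checked directly.

\begin{example}
The source sends $x_0,\dots,x_5$ to six nodes. For $i\in[5]$, one edge carries $u_i=a_ix_0+c_ix_i$, and a further edge carries $y=\sum_ib_iu_i$. For each $S\subseteq[5]$ of odd size, a terminal receives $y$, the symbols $x_i$ with $i\in S$, and the symbols $u_i$ with $i\in[5]\setminus S$. Its determinant is
\[ \pm\prod_{i\in[5]\setminus S}c_i\cdot\sum_{i\in S}a_ib_i . \]
Over $\F_2$, setting all coefficients to $1$ gives a solution. Over $\F_3$, the sets of size one force $a_ib_i\ne0$. Three of these five products are then equal, and they sum to zero.
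\end{example}

We can now describe all possible gaps.

\begin{corollary}\label{cor:triple}
There is a multicast network with $(q_a,q_v,q_s)=(a,b,c)$ if and only if $2\le a\le b\le c$, the numbers $b$ and $c$ are prime powers, and $c=b$ whenever $b$ is prime. Every such triple is attained by a minimal network.
\end{corollary}
\begin{IEEEproof}
A linear solution of prime size is scalar, so the conditions are necessary. Conversely, let
\[ A=\{n:n\ge a\},\qquad L=\{(q,t):q^t\ge c\}\cup\{(q,t):q^t\ge b,\ t\ge2\}. \]
None of (R2)--(R4) decreases $q^t$ or $t$, so $(A,L)$ satisfies (R1)--(R5). The least $q$ with $(q,1)\in L$ is $c$. The least size in $L$ is $b$, since either $b=c$ or $b=p^t$ with $t\ge2$. Apply Theorem~\ref{th:main} with $Q\ge c$.
\end{IEEEproof}

For the gap between non-linear and linear codes, polynomially many messages suffice.

\begin{corollary}
There is an absolute constant $c$ such that, for every $Q\ge2$, some multicast network with $Q^c$ messages is solvable over every alphabet, including the binary one, and has no linear solution of size at most $Q$.
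\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{th:sim} to the fixed network $\cU$ of Lemma~\ref{lem:U}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We showed that, up to any bound on the alphabet size, multicast networks reproduce the solvability of arbitrary networks. From this we obtained all linear spectra of multicast networks, all spectra up to any bound, and all triples of optimal alphabet sizes. Minimality does not restrict any of these.

The case of two messages is very different. For minimal networks with two messages, the bound of \cite{Cai} implies $q_s<3q_v$. Corollary~\ref{cor:triple} allows $q_v=4$ with $q_s$ any larger prime power, and $q_a=2$ with $q_v$ any prime power. Our networks use many messages, and we have not determined which spectra occur for a fixed number of messages. We also do not know which spectra occur among the sub-networks of combination networks, where only the source encodes.

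The simulation is far from efficient. Construction~\ref{con:M} uses $Q^{8m}$ messages and exponentially many terminals in that number. It is therefore not a complexity-theoretic reduction like those of \cite{EEL,Kamath}, and it would be interesting to find one of polynomial size for fixed $Q$.

Finally, the exact realization of $A$ in Theorem~\ref{th:main} assumes that $A$ is cofinite, and we do not know whether this is necessary. That is, we do not know whether every solvable multicast network is solvable over all sufficiently large alphabets, including those whose size is not a prime power. For $\cN_{2,r,2}$ this is the theorem of \cite{CES}. A positive answer would make Theorem~\ref{th:main} a description of all spectra of solvable multicast networks.

\end{document}
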